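\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{examples}{Examples}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\is}{\mathbb{S}}
\newcommand{\Ac}{A_{\C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{The fundamental theorem of algebra on real alternative algebras without admissibility}
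\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ghiloni and Perotti proved a fundamental theorem of algebra with multiplicities for admissible polynomials over a real alternative algebra $A$ with an antiinvolution. We remove admissibility and determine the exact range of the theorem. It holds for all polynomials with real nonzero normal function if and only if the set of unitary elements of $A$ is compact, and then all these polynomials split into linear factors. If $A$ is also associative, we count the zeros of every nonzero polynomial. On the Clifford algebra $\R_n$, the number of zeros of $p$ in the quadratic cone is half the degree of the greatest real divisor of $p^c\cdot p$. The proofs rest on a criterion valid in every $A$: a slice function has a zero on a given sphere if and only if an explicit linear system is solvable.
\end{abstract}

Keywords: Slice regular functions, Alternative algebras, Clifford algebras, Fundamental theorem of algebra, Factorization of polynomials

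Math.\ Subj.\ Class: 30C15, 30G35, 17D05, 15A66, 16W10

\section{Introduction}

Niven and Eilenberg \cite{Niven,EN} proved that a non--constant polynomial $p(x)=\sum_{j=0}^m x^ja_j$ with quaternionic coefficients has a zero, and Jou \cite{Jou} did the same for the octonions. Gordon and Motzkin \cite{GM} and Pogorui and Shapiro \cite{PS} bounded the number of conjugacy classes of quaternionic zeros. With a suitable notion of multiplicity, the number of zeros is exactly $m$ (see \cite{GS} for the quaternions and \cite{GPcam} for the octonions).

In \cite{GP}, Ghiloni and Perotti moved the problem to a finite--dimensional real alternative algebra $A$ with an antiinvolution $x\mapsto x^c$. The variable ranges over the \emph{quadratic cone} $Q_A$, which is a union of ``spheres'' $\is_y$, and multiplicities are read from the \emph{normal function} $N(p)=p\cdot p^c$. Their fundamental theorem of algebra \cite[Theorem 26]{GP} counts the zeros of \emph{admissible} polynomials. Admissibility implies that $N(p)$ is real, but it is much stronger: it requires a whole family of planes of $A$ to consist of elements with real norm. It forces the spherical derivative of $p$ to be zero or invertible, so that the zeros can be found by division.

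Ghiloni, Perotti and Stoppato \cite[\S4]{GPS} later studied the zeros of general slice functions and of \emph{tame} functions, those for which $N(f)=N(f^c)$ is real. Under additional assumptions, they showed that every sphere of zeros of $N(f)$ contains a zero of the tame function $f$, and they gave examples in which this fails. Detailed descriptions of the zeros are known for some algebras of dimension eight: the Clifford algebra $\R_3$ \cite{GPS,BDM}, the split octonions \cite{GPS} and the dual quaternions \cite{GST}. Mongodi \cite[\S8]{Mongodi} considered the set of values of the stem function that produce a zero, and pointed out the difficulty of finding its equations for $\R_n$ with $n>3$. For the converse problem of prescribing zeros, see Bisi and Winkelmann \cite{BW}.

Here we find all the algebras in which admissibility can be replaced by the reality of $N(p)$. For the associative ones, which include every $\R_n$, we then remove all assumptions on the nonzero polynomial $p$.

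The paper is organized as follows. Section~\ref{sec:cone} fixes the notation and introduces the algebras \emph{of compact type}, in which the set $\{u\in A\ |\ uu^c=1\}$ is compact. In Section~\ref{sec:zeros}, the algebra is arbitrary. We prove that the existence of a zero of a slice function on a given sphere is a \emph{linear} problem (Theorem~\ref{thm:linear}). This gives a necessary and sufficient condition for a tame polynomial to have $m$ zeros (Proposition~\ref{pro:general}).

Section~\ref{sec:FTA} contains the two main results. Theorem~\ref{thm:tame} states that all polynomials with real nonzero normal function have as many zeros as their degree if and only if $A$ is of compact type. In that case they split into linear factors, in any prescribed order of the spheres. In every other algebra, some monic quadratic polynomial with real normal function has no zero at all. Theorem~\ref{thm:all} treats arbitrary polynomials over an associative algebra of compact type. It gives the formula
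\[
\sum_{k} m_p(y_k)=\tfrac12\deg\gamma_p\le m
\]
for an explicit real polynomial $\gamma_p$, and it characterizes the case of equality. For $A=\R_n$, $\gamma_p$ is the greatest real divisor of $N(p^c)$, and the set considered by Mongodi has equation $w^cw=0$ (Corollary~\ref{cor:positive}).

Related factorization problems have been studied in two other contexts. In kinematics, polynomials with real norm over Clifford algebras are factored under genericity assumptions (see Li, Scharler and Schr\"ocker \cite{LSS}). For the even subalgebra of $Cl_{4,1}$, Li, Schr\"ocker and Siegele \cite{LSSi} find the linear factors from a linear system with a quadratic constraint, and give a non--orthogonality condition akin to our Corollary~\ref{cor:semisimple}. For roots in $Q_A$, Theorem~\ref{thm:linear} eliminates the quadratic constraint from the existence question. The second context is that of rational matrix functions. For complex matrices with conjugate transposition, the splitting in Theorem~\ref{thm:tame} is a polynomial form of the factorizations of Potapov \cite{Potapov} and Uhlenbeck \cite{Uhlenbeck}. Donaldson, Fox and Goertsches \cite{DFG} and Li and Ye \cite{LY} obtained decompositions of rational loops in other classical groups. The idea of projecting orthogonally onto the range of a singular value, which we use in Lemma~\ref{lem:support}, comes from this theory.

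\section{The quadratic cone and the unitary elements}
\label{sec:cone}

Throughout, $A$ is a real alternative algebra with unity, of finite dimension $d$, with a linear antiinvolution $x\mapsto x^c$. Subalgebras contain $1$. As in \cite{GP}, we write $t(x)=x+x^c$ and $n(x)=xx^c$. We set
\[
K_A:=\{X\in A\ |\ X^c=-X\},\qquad \is_A:=\{J\in K_A\ |\ J^2=-1\},
\]
and we call the elements of $K_A$ \emph{skew}. We always assume that $\is_A\ne\emptyset$. The quadratic cone is $Q_A=\{\alpha+\beta J\ |\ \alpha,\beta\in\R,\ J\in\is_A\}$. For $y=\alpha+\beta J\in Q_A$, we set $\is_y:=\alpha+\beta\,\is_A$ and $\Delta_y(x):=x^2-x\,t(y)+n(y)$. A real point is thus a sphere too.

The complexification $\Ac=A\oplus iA$ carries the complex--linear antiinvolution $w\mapsto w^c$ and the complex conjugation $w\mapsto\overline w$. We write $w^*:=\overline w^{\,c}$.

We use the following standard facts in $A$ and in $\Ac$ (cf.\ \cite[Ch.\ III]{Schafer}). By Artin's Theorem, two elements generate an associative subalgebra. The Moufang identities
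\begin{equation}\label{eq:moufang}
(aba)e=a(b(ae)),\qquad a(be)a=(ab)(ea)
\end{equation}
hold. The operators $L_a$, $R_a$ denote left and right multiplication by $a$, and $L_{a^k}=L_a^k$. Hence $a$ and $L_a$ have the same minimal polynomial, $a$ is invertible if and only if $\det L_a\neq0$, and then $a^{-1}$ is a polynomial in $a$. If $aa^c$ is a nonzero scalar, it follows that $a^c$ is a polynomial in $a$ and $a^ca=aa^c$. By Artin's Theorem, we get
\begin{equation}\label{eq:mult}
n(ab)=n(a)\,n(b)\quad\text{whenever } n(a),n(b)\in\R\setminus\{0\}.
\end{equation}

\subsection{Slice functions and polynomials}

Let $D\subseteq\C$ be invariant under conjugation. A \emph{stem function} is a map $F=F_1+iF_2:D\to\Ac$ such that $F(\bar z)=\overline{F(z)}$. It induces the \emph{slice function} $f=\I(F)$, defined by
\[
f(\alpha+\beta J)=F_1(z)+JF_2(z)\qquad(z=\alpha+i\beta\in D,\ J\in\is_A).
\]
One sets $f\cdot g=\I(FG)$, $f^c=\I(F^c)$ and $N(f)=f\cdot f^c$. Let $V(f)\subseteq Q_A$ be the zero set of $f$. Comparing real and imaginary parts, we see that
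\begin{equation}\label{eq:eigen}
f(\alpha+\beta J)=0\quad\Longleftrightarrow\quad JF(z)=-iF(z).
\end{equation}
Using $J$ and $-J$, we also see that $f$ vanishes on the whole sphere if and only if $F(z)=0$.

A polynomial $p(x)=\sum_{j=0}^mx^ja_j$, with $a_j\in A$, has stem function $P(z)=\sum_jz^ja_j$. For polynomials, the product above is the usual one, in which $x$ commutes with the coefficients. For real $\alpha$, we have $(p\cdot q)(\alpha)=p(\alpha)q(\alpha)$ and $N(p)(\alpha)=n(p(\alpha))$. A polynomial is \emph{real} if its coefficients are, and in this case we identify it with its stem function.

\begin{definition}
A polynomial $p$ is \emph{tame} if $N(p)$ is real and not identically zero. The \emph{multiplicity} $m_p(y)$ of a zero $y$ of a tame polynomial is the largest $s$ such that $\Delta_y^s$ divides $N(p)$. We set
\[
Z(p):=\sum_k m_p(y_k),
\]
where one zero $y_k$ is chosen on each sphere that meets $V(p)$.
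\end{definition}

If $p$ is tame, then $N(p^c)=N(p)$, since the two polynomials agree at almost every real point. So this is the notion of \cite{GPS}, with the case $N(p)=0$ excluded. The multiplicity is that of \cite{GP}. The next lemma is essentially known.

\begin{lemma}\label{lem:division}
Let $p$ be a nonzero polynomial and $y\in Q_A$. Then $p(y)=0$ if and only if $p=(x-y)\cdot q$ for a polynomial $q$. In this case, $p$ is tame if and only if $q$ is, and then $N(p)=\Delta_y\,N(q)$.
\end{lemma}

\begin{proof}
Induction on the degree gives $p=(x-y)\cdot q+r$ with $r\in A$. The first summand vanishes at $y$, because $y^{j+1}b=y^j(yb)$ for every $b\in A$. Hence $r=p(y)$. If $r=0$ and $\alpha\ne y$ is real, then $p(\alpha)=(\alpha-y)q(\alpha)$ and $q(\alpha)=(\alpha-y)^{-1}p(\alpha)$. Since $n(\alpha-y)=\Delta_y(\alpha)>0$, the remaining claims follow from \eqref{eq:mult}.
\end{proof}

\subsection{Algebras of compact type}

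\begin{definition}
Let $U_A:=\{u\in A\ |\ n(u)=1\}$ be the set of \emph{unitary} elements. We say that $A$ is \emph{of compact type} if $U_A$ is compact. We say that $A$ is \emph{positive} if it has a positive definite scalar product such that $\langle va,b\rangle=\langle a,v^cb\rangle$ for all $v,a,b\in A$.
\end{definition}

\begin{examples}\label{ex:types}
$(1)$ A positive algebra is of compact type, since $\langle u,u\rangle=\langle1,1\rangle$ on $U_A$. The algebras $\HH$, $\Oc$ and $\R_n=Cl_{0,n}$ $(n\ge1)$, with their usual conjugations, are positive for the euclidean product. So are $M_{2k}(\R)$, $M_k(\C)$ and $M_k(\HH)$ with conjugate transposition, $\Oc\otimes_\R\C$ with the conjugation of both factors, and finite products of these algebras.

$(2)$ An algebra of compact type need not be semisimple. Let $A=\C\oplus\C\eta$, where $\eta^2=0$, $\eta a=\bar a\eta$ and $(a+b\eta)^c=\bar a+b\eta$ for $a,b\in\C$. Then $n(a+b\eta)=|a|^2+2ab\eta$, so $U_A$ is a circle.

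$(3)$ The dual quaternions, the split octonions and the Clifford algebras with a generator of square $+1$, with their usual conjugations, are not of compact type. This follows from the next proposition.
\end{examples}

\begin{proposition}\label{pro:compact}
The algebra $A$ is of compact type if and only if no nonzero $Y\in K_A$ satisfies $Y^3=0$ or $Y^3=Y$.
\end{proposition}

\begin{proof}
If such a $Y$ exists, then $\exp(sY)\in U_A$ for real $s$. The skew part of $\exp(sY)$ is $sY$ or $\sinh(s)Y$, so $U_A$ is unbounded.

Assume that there is no such $Y$, and let $X\in K_A$. The antiinvolution restricts to an automorphism of the commutative algebra $\R[X]$. By uniqueness of the Jordan decomposition, the nilpotent part of $X$ is skew. If it were nonzero, its last nonzero odd power would be a skew element with cube zero. Therefore the minimal polynomial of $X$ has simple roots. They form a set $\Sigma=-\Sigma=\overline\Sigma$. Every odd function $\psi$ on $\Sigma$ with $\psi(\bar\lambda)=\overline{\psi(\lambda)}$ defines a skew element $\psi(X)\in\R[X]$. For $\psi(\lambda)=\operatorname{sgn}\RE\lambda$, this element equals its cube, so it is zero. Thus $\Sigma\subset i\R$.

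It follows that the quadratic form $-\tr L_X^2$ is positive definite on $K_A$. On the set $\mathcal T:=\{T\in K_A\ |\ T^3=-T\}$ it is at most $d$, so $\mathcal T$ is bounded. Let $\pm i\lambda_1,\ldots,\pm i\lambda_r$ be the nonzero elements of $\Sigma$, where $r\le d$. Let $T_j\in\mathcal T$ correspond to the function equal to $\pm i$ at $\pm i\lambda_j$ and to $0$ elsewhere. Then
\[
(1+X)^{-1}=1+\sum_{j=1}^r\frac{\lambda_j^2T_j^2-\lambda_jT_j}{1+\lambda_j^2},
\]
which is bounded independently of $X$.

Let $U'$ be the set of $u\in U_A$ such that $1+u$ is invertible. For $u\in U'$, the element $X=(1-u)(1+u)^{-1}$ is skew and $u=2(1+X)^{-1}-1$. Hence $U'$ is bounded. Now consider the polynomial functions $g_u(v):=\det L_{1+u^cv}$ on $A$, for $u\in U_A$. They have degree at most $d$, so their linear span is generated by finitely many of them, say $g_{u_1},\ldots,g_{u_k}$. If $v\in U_A$, then $g_v(v)=2^d$, so $g_{u_j}(v)\ne0$ for some $j$. By \eqref{eq:mult}, $u_j^cv\in U'$, and $v=u_j(u_j^cv)\in u_jU'$. Thus the closed set $U_A$ is bounded.
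\end{proof}

For a sign $\eps=\pm$, let $U^\eps:=\{u\in A\ |\ n(u)=\eps1\}$, and let $E^\eps$ be the real linear span of $U^\eps$. The spaces $E^\eps$ are invariant under the antiinvolution, and $E^\eps E^\delta\subseteq E^{\eps\delta}$ by \eqref{eq:mult}. In particular, $E^+$ and $M:=E^++E^-$ are subalgebras.

\begin{lemma}\label{lem:product}
If $A$ is of compact type, then $M$ has a positive definite scalar product whose hermitian extension to $M_\C$ satisfies
\begin{equation}\label{eq:adjoint}
\langle va,b\rangle=\eps\,\langle a,v^*b\rangle\qquad(v\in E^\eps_\C,\ a,b\in M_\C).
\end{equation}
In particular, $\langle vv^*,1\rangle=\eps\,|v^*|^2$ for $v\in E^\eps_\C$.
\end{lemma}

\begin{proof}
If $u_0\in U^-$, then $U^-=u_0U^+$. So $G:=U^+\cup U^-$ is bounded. The operators $L_u$, with $u\in G$, map $G$ onto itself, and $G$ spans $M$. Hence they generate a bounded group of linear automorphisms of $M$. By averaging over its closure, we get a scalar product for which all these operators are orthogonal. For $u\in U^\eps$, the adjoint of $L_u$ is then $L_u^{-1}=\eps L_{u^c}$. Formula \eqref{eq:adjoint} follows by linearity.
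\end{proof}

\section{Zeros of slice functions}
\label{sec:zeros}

In this section $A$ need not be of compact type. By \eqref{eq:eigen}, a zero on a given sphere is a solution of a linear equation that lies on the algebraic set $\is_A$. We show that the nonlinear condition $J^2=-1$ does not affect the existence of a solution.

\begin{theorem}[Linear criterion]\label{thm:linear}
Let $f=\I(F)$ be a slice function. Let $z=\alpha+i\beta\in D$ and $x\in\alpha+\beta\,\is_A$. Then $\is_x\cap V(f)\ne\emptyset$ if and only if the real linear system
\begin{equation}\label{eq:system}
X+X^c=0,\qquad XF_2(z)=-F_1(z),\qquad XF_1(z)=F_2(z)
\end{equation}
has a solution $X\in A$. Equivalently, $XF(z)=-iF(z)$ for some $X\in K_A$.
\end{theorem}

The proof needs a lemma, which is a form of Witt's cancellation theorem.

\begin{lemma}\label{lem:completion}
Let $T\in K_A$ satisfy $T^3=-T$, and let $\sigma:=1+T^2$. Then there exists $T'\in K_A$ such that $T'=\sigma T'\sigma$ and $T+T'\in\is_A$.
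\end{lemma}

\begin{proof}
Choose $J\in\is_A$. The subalgebra generated by $J$ and $T$ is associative and invariant under the antiinvolution. Replacing $A$ with it, we can assume that $A$ is associative. We have $\sigma=\sigma^c=\sigma^2$ and $\sigma T=T\sigma=0$. So it is enough to find a skew $T'\in\sigma A\sigma$ with $T'^2=-\sigma$.

Suppose first that $A$ is semisimple. By Wedderburn's theorem and the classification of involutions (cf.\ \cite[\S\S2, 4]{KMRT}), $A$ is a product of invariant factors of the following two kinds, where $W$ is a vector space over $\K=\R,\C$ or $\HH$:
\begin{itemize}
\item $\End_\K(W)\times\End_\K(W)^{\mathrm{op}}$, with the exchange involution;
\item $\End_\K(W)$, with the adjoint involution of a nondegenerate form. The form is symmetric or alternating over $\R$ or $\C$, hermitian over $\C$, or hermitian or skew--hermitian over $\HH$.
\end{itemize}
We can treat each factor separately. Whether it contains a skew square root of $-1$ is decided as follows.
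\begin{itemize}
\item[(a)] For the exchange involution with $\K=\R$, and for a complex symmetric form, it does if and only if $\dim W$ is even.
\item[(b)] For a real symmetric form of signature $(r,s)$, it does if and only if $r$ and $s$ are even.
\item[(c)] In all the other cases, it does.
\end{itemize}
Indeed, a square root of $-1$ is a complex structure on a real space. If it is skew, it makes a real symmetric form the real part of a hermitian form. For a complex symmetric form, its two eigenspaces are isotropic and complementary. This proves necessity. For sufficiency in (a), in (b) and for alternating forms, use the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on each plane of a suitable decomposition of $W$. In the remaining cases use the scalar matrix $i$. If there is a form, take a basis in which its matrix is diagonal, with entries $\pm1$ (hermitian case) or $i$ (skew--hermitian case).

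The idempotent $\sigma$ gives a decomposition $W=\sigma W\oplus(1-\sigma)W$, which is orthogonal when there is a form. The two corner algebras are the algebras of the same kind built on the two summands. The parity conditions hold for $W$ because of $J$, and for $(1-\sigma)W$ because of $T$. Hence they hold for $\sigma W$, and $T'$ exists.

In general, let $R$ be the radical of $A$. Lift to $A$ a solution of the problem in $A/R$, multiply it by $\sigma$ on both sides and take the skew part. We obtain a skew $Y\in\sigma A\sigma$ such that $e:=Y^2+\sigma$ belongs to $R$. The element $e$ is nilpotent, it commutes with $Y$, and $e=e^c=\sigma e$. Define $(1-e)^{-1/2}$ by the finite binomial series, and set $T':=Y(1-e)^{-1/2}$. Then $T'$ is skew and lies in $\sigma A\sigma$. Since $Y^2=-\sigma(1-e)$, we have $T'^2=-\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Necessity is \eqref{eq:eigen}. Conversely, let $w:=F(z)$ and let $X\in K_A$ satisfy $Xw=-iw$. We can assume that $w\ne0$. The minimal polynomial $\mu$ of $X$ is real, is even or odd, and vanishes at $-i$. Write $\mu(s)=(s^2+1)^k\mu_1(s)$ with $k\ge1$ and $\mu_1(\pm i)\ne0$. There is a unique complex polynomial $\phi$ of degree less than $\deg\mu$ such that
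\[
\phi\equiv i\bmod(s-i)^k,\qquad \phi\equiv-i\bmod(s+i)^k,\qquad\phi\equiv0\bmod\mu_1.
\]
By uniqueness, $\phi$ is real and odd. Hence $T:=\phi(X)$ is skew. Moreover, $T^3=-T$ and $Tw=\phi(L_X)w=-iw$.

Let $\sigma$ and $T'$ be as in Lemma~\ref{lem:completion}. Then $\sigma w=w+T(Tw)=0$. The first identity in \eqref{eq:moufang} gives
\[
T'w=(\sigma T'\sigma)w=\sigma(T'(\sigma w))=0.
\]
Therefore $J:=T+T'\in\is_A$ satisfies $Jw=-iw$, and $f(\alpha+\beta J)=0$.
\end{proof}

The criterion has an intrinsic form in semisimple associative algebras. These include the Clifford algebras of nondegenerate forms of any signature.

\begin{corollary}\label{cor:semisimple}
In the situation of Theorem~\ref{thm:linear}, let $A$ be associative and semisimple, and let $w=F(z)$. Then $\is_x\cap V(f)\ne\emptyset$ if and only if
\[
w^cw=0\quad\text{and}\quad w\Ac\cap\overline w\Ac=\{0\}.
\]
\end{corollary}

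\begin{proof}
Suppose that $Jw=-iw$ with $J\in\is_A$. Then $w\Ac$ and $\overline w\Ac$ lie in different eigenspaces of $L_J$. Moreover, $w^cJ=iw^c$, so $iw^cw=w^cJw=-iw^cw$.

Conversely, write the right ideal $F_1(z)A+F_2(z)A$ as $eA$, with $e\in A$ idempotent. Its complexification is $w\Ac\oplus\overline w\Ac$, so $e=\rho+\overline\rho$ with $\rho\in w\Ac$. From $ew=w$ we get $\rho w=w$ and $\overline\rho w=0$. Hence $X_0:=-i(\rho-\overline\rho)\in A$ satisfies $X_0w=-iw$. Since $w^cw=0$, we have $\rho^c\rho=0=\overline\rho^{\,c}\overline\rho$. Therefore $X_0^ce=-i(\rho^c\overline\rho-\overline\rho^{\,c}\rho)$ is skew. The element $X:=X_0-X_0^c+X_0^ce$ is then skew, and $Xw=X_0w=-iw$.
\end{proof}

\subsection{Zeros of polynomials}

Let $\tau(a):=d^{-1}\tr L_a$, extended complex--linearly to $\Ac$. Alternativity gives $L_{ab}=L_aL_b+[L_a,R_b]$ and $[R_b,L_e]=[L_b,R_e]$. Hence $d\,\tau(ab)=\tr(L_aL_b)$, and
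\[
\tr(L_{ab}L_e)=\tr(L_aL_bL_e)+\tr(L_a[R_b,L_e])=\tr(L_aL_{be}).
\]
This is the well--known identity $\tau((ab)e)=\tau(a(be))$.

For a polynomial $p$ of degree $m$, we set $\nu_p(z):=\tau(P(z)^cP(z))$. It is a real polynomial of degree at most $2m$. It has degree $2m$ if $p$ is monic, and it equals $N(p)$ if $p$ is tame.

\begin{proposition}\label{pro:general}
Let $p(x)=\sum_{j=0}^mx^ja_j$ have degree $m$, and assume that $\nu_p\ne0$. Then the following statements hold.
\begin{itemize}
\item[$(1)$] The spheres that meet $V(p)$ are the spheres $\alpha+\beta\,\is_A$ such that $z=\alpha+i\beta$ is a root of $\nu_p$ and the system \eqref{eq:system} is solvable for $F=P$.
\item[$(2)$] Let $r$ be the number of real zeros, $s$ the number of non--real spheres contained in $V(p)$, and $l$ the number of the other spheres that meet $V(p)$. Then $r+l+2s\le m$.
\item[$(3)$] If $p$ is tame, then $Z(p)\le m$. Equality holds if and only if $n(a_m)\ne0$, the real roots of $N(p)$ have even order, and \eqref{eq:system} is solvable at every complex root of $N(p)$.
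\end{itemize}
\end{proposition}

\begin{proof}
Let $y=\alpha+\beta J\in V(p)$ and $w=P(z)$. Then $Jw=-iw$ and $w^cJ=iw^c$. Therefore
\[
i\,\nu_p(z)=\tau((w^cJ)w)=\tau(w^c(Jw))=-i\,\nu_p(z),
\]
and $\nu_p(z)=0$. Together with Theorem~\ref{thm:linear}, this proves (1). It also shows that $\Delta_y$ divides $\nu_p$ if $y\notin\R$. If $y\in\R$, then $x-y$ divides $p$, so again $\Delta_y$ divides $\nu_p$. If $y\notin\R$ and $\is_y\subseteq V(p)$, then $\Delta_y$ divides $p$, so $\Delta_y^2$ divides $\nu_p$. The polynomials $\Delta_y$ of distinct spheres are coprime, and (2) follows.

If $p$ is tame, the product $\prod_k\Delta_{y_k}^{m_p(y_k)}$ divides $N(p)$ and has degree $2Z(p)$. The coefficient of $x^{2m}$ in $N(p)$ is $n(a_m)$. Statement (3) now follows from (1).
\end{proof}

\begin{remark}
In \cite{GP}, $p$ is called admissible if, for every $z$, each nonzero element of the real span of $P_1(z)$ and $P_2(z)$ has real nonzero norm. At a root of $N(p)$, either $P(z)=0$ or the system \eqref{eq:system} has the solution $X=-P_1(z)P_2(z)^{-1}$ (cf.\ \cite[Lemma 18]{GP}). The condition $n(a_m)\ne0$ is implicit in \cite[Theorem 26]{GP}, and it is not a consequence of admissibility. In the dual quaternions $\HH\oplus\eta\HH$, where $\eta=\eta^c$ is central and $\eta^2=0$, the quadratic polynomial $x^2\eta e_{12}+xe_1+e_2$ is admissible and has normal function $x^2+1$.
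\end{remark}

\section{The Fundamental Theorem of Algebra}
\label{sec:FTA}

\subsection{Polynomials with real normal function}

\begin{theorem}[Fundamental Theorem of Algebra for tame polynomials]\label{thm:tame}
Let $A$ be a finite--dimensional real alternative algebra with an antiinvolution, such that $\is_A\ne\emptyset$. The following statements are equivalent.
\begin{itemize}
\item[$(1)$] $A$ is of compact type.
\item[$(2)$] Every tame polynomial $p$ of degree $m>0$ satisfies
\[
V(N(p))=\bigcup_{y\in V(p)}\is_y\qquad\text{and}\qquad Z(p)=m.
\]
\item[$(3)$] For every tame polynomial $p(x)=\sum_{j=0}^mx^ja_j$ of degree $m>0$, there are $x_1,\ldots,x_m\in Q_A$ such that $N(p)=n(a_m)\,\Delta_{x_1}\cdots\Delta_{x_m}$. For every ordering of these points, there exist $y_k\in\is_{x_k}$ such that
\begin{equation}\label{eq:split}
p=(x-y_1)\cdot\Big((x-y_2)\cdot\big(\cdots((x-y_m)\cdot a_m)\cdots\big)\Big).
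\end{equation}
\item[$(4)$] Every monic tame polynomial of degree $2$ has a zero in $Q_A$.
\end{itemize}
If they hold, a zero of multiplicity one of a tame polynomial is the only zero on its sphere. In particular, if the spheres $\is_{x_1},\ldots,\is_{x_m}$ are distinct, exactly $m!$ sequences $(y_1,\ldots,y_m)$ in $Q_A$ satisfy \eqref{eq:split}.
\end{theorem}

The next lemma provides solutions of the system \eqref{eq:system}. It will be used again in Subsection~\ref{sec:arbitrary}.

\begin{lemma}\label{lem:support}
Let $A$ be of compact type, and let $w_1,\ldots,w_k\in E^\eps_\C$ for one sign $\eps$. Assume that $w_j^cw_l=0$ for all $j,l$, and that the elements $w_j,\overline w_j,w_j^c,w_j^*$ $(1\le j\le k)$ generate an associative subalgebra of $\Ac$. Let $h:=\sum_jw_jw_j^*$.

Then there is an idempotent $\rho\in E^+_\C$, which is a real polynomial in $h$ without constant term, such that $\rho w_j=w_j$ and $\overline\rho w_j=0$ for all $j$. The element $T:=-i(\rho-\overline\rho)$ belongs to $K_A\cap E^+$ and satisfies $Tw_j=-iw_j$ for all $j$.
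\end{lemma}

\begin{proof}
All the products of elements below are computed in the given associative subalgebra. We have $h=h^*\in E^+_\C$. By \eqref{eq:adjoint}, $L_h$ is self--adjoint on $M_\C$. Since $1\in M$, the minimal polynomial of $h$ has simple real roots. Let $\phi$ be a real polynomial with $\phi(0)=0$ that equals $1$ at the nonzero roots, and let $\rho:=\phi(h)$. Then $\rho=\rho^*=\rho^2$ and $\rho h=h$.

The elements $v_j:=(1-\rho)w_j$ belong to $E^\eps_\C$, and
\[
\sum_jv_jv_j^*=(1-\rho)h(1-\rho)=0.
\]
Lemma~\ref{lem:product} gives $\sum_j|v_j^*|^2=0$, so $\rho w_j=w_j$. On the other hand, $\overline hw_l=\sum_j\overline w_jw_j^cw_l=0$, so $\overline\rho w_l=\phi(\overline h)w_l=0$. Finally, $\overline T=T$, and $T^c=-T$ because $\rho^c=\overline\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Assume (1). Let $p$ be tame of degree $m>0$, and let $\nu:=N(p)$. Choose a real interval on which $\nu$ has constant sign $\eps$. For $\alpha$ in this interval, $p(\alpha)/\sqrt{|\nu(\alpha)|}\in U^\eps$. By interpolation, all the coefficients of $p$ belong to $E^\eps$. Lemma~\ref{lem:product} then gives
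\[
\nu(\alpha)\,|1|^2=\eps\,|p(\alpha)^c|^2\qquad\text{for every }\alpha\in\R.
\]
Therefore $\nu$ has degree $2m$, its real roots have even order, and they are zeros of $p$. In particular, $\nu=n(a_m)\Delta_{x_1}\cdots\Delta_{x_m}$ for some $x_k\in Q_A$.

Let $\zeta$ be a non--real root of $\nu$, and let $w:=P(\zeta)\in E^\eps_\C$. Since $N(p^c)=\nu$, we have $w^cw=0$. We claim that $w,\overline w,w^c,w^*$ generate an associative subalgebra. If $\nu(z)\ne0$, then $P(z)^c=\nu(z)P(z)^{-1}$ is a polynomial in $P(z)$, and the same holds at $\bar z$. So the four elements
\[
P(z),\quad P(\bar z),\quad P(z)^c,\quad P(\bar z)^c
\]
lie in the complex subalgebra generated by the first two, which is associative by Artin's Theorem. Thus the associator of any three fixed monomials in these four elements vanishes whenever $\nu(z)\ne0$. By continuity it vanishes at $z=\zeta$. This proves the claim.

Lemma~\ref{lem:support} now gives $T\in K_A$ with $Tw=-iw$. By Theorem~\ref{thm:linear}, $p$ has a zero on the sphere of $\zeta$. Hence every sphere $\is_{x_k}$ meets $V(p)$, and (2) follows from Proposition~\ref{pro:general}. To get (3), choose a zero $y_1\in\is_{x_1}$. By Lemma~\ref{lem:division}, $p=(x-y_1)\cdot q$, where $q$ is tame, has leading coefficient $a_m$, and satisfies $N(q)=n(a_m)\Delta_{x_2}\cdots\Delta_{x_m}$. We conclude by induction on $m$.

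Each of (2) and (3) implies (4). Now assume that (1) fails. By Proposition~\ref{pro:compact}, there is a nonzero $Y\in K_A$ of one of the three kinds in the following table, where the computations take place in $\R[Y]$:
\[
\begin{array}{l|l|l}
Y&p&N(p)\\ \hline
Y^2=0&x^2+Y&x^4\\
Y^3=0,\ Y^2\ne0&x^2+xY+\frac12Y^2&x^4\\
Y^3=Y&x^2-2xY+2Y^2-1&(x^2-1)^2
\end{array}
\]
In the first two cases $p(0)\ne0$. In the third case, $p(\pm1)$ has skew part $\mp2Y\ne0$. By Proposition~\ref{pro:general}(1), $V(p)=\emptyset$. So (4) fails, and the four statements are equivalent.

It remains to prove uniqueness. Let $\alpha+\beta J$ and $\alpha+\beta J'$, with $\beta\neq0$, be zeros of multiplicity one of a tame polynomial $p$. Set $\zeta=\alpha+i\beta$, $w=P(\zeta)$, $v=P'(\zeta)$ and $Y=J-J'$. Then $Yw=0$, and therefore $w^cY=0$. Differentiating $PP^c=\nu$, we get $vw^c+wv^c=\nu'(\zeta)\ne0$. The second identity in \eqref{eq:moufang} gives
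\[
\nu'(\zeta)\,Y^2=(Yv)(w^cY)+(Yw)(v^cY)=0.
\]
By Proposition~\ref{pro:compact}, $Y=0$. Finally, by Lemma~\ref{lem:division}, any factorization \eqref{eq:split} gives $N(p)=n(a_m)\prod_k\Delta_{y_k}$. If the spheres are distinct, their order thus determines $y_1,\ldots,y_m$ one after another.
\end{proof}

\begin{remark}
The failure of the theorem in the other algebras does not depend on the real roots of $N(p)$. For $p$ as in the table, the polynomial $p(x^2+2)$ is tame and its normal function is positive on $\R$. On each sphere of zeros of this normal function it is a nonzero constant, so it has no zeros in $Q_A$.
\end{remark}

\subsection{Arbitrary polynomials}
\label{sec:arbitrary}

Let $A$ be associative and of compact type, so that $U_A$ is a compact group. Let $\B$ be the space of the real bilinear forms $b$ on $A$ such that
\[
b(ua,ua')=b(a,a')\qquad(u\in U_A,\ a,a'\in A).
\]
We extend these forms complex--bilinearly to $\Ac$. By averaging, $\B$ contains a positive definite form.

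\begin{definition}
For a nonzero polynomial $p=\I(P)$, let $\gamma_p$ be the monic greatest common divisor of the real polynomials $b(P(z),P(z))$, for $b\in\B$. The \emph{multiplicity} $m_p(y)$ of $y\in V(p)$ is the largest $s$ such that $\Delta_y^s$ divides $\gamma_p$. The number $Z(p)$ is defined as before.
\end{definition}

The next theorem shows that this agrees with the previous definition when $p$ is tame.

\begin{theorem}[Fundamental Theorem of Algebra for arbitrary polynomials]\label{thm:all}
Let $A$ be associative and of compact type, and let $p$ be any nonzero polynomial, of degree $m$. Then $\gamma_p=\Delta_{x_1}\cdots\Delta_{x_k}$ for some $k\ge0$ and $x_j\in Q_A$, and the following statements hold.
\begin{itemize}
\item[$(1)$] $V(\gamma_p)=\bigcup_{y\in V(p)}\is_y$.
\item[$(2)$] For every ordering of $x_1,\ldots,x_k$, there exist $y_j\in\is_{x_j}$ and a polynomial $q$ such that
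\[
p=(x-y_1)\cdots(x-y_k)\cdot q,\qquad V(q)=\emptyset.
\]
Conversely, in any factorization of $p$ into linear factors $x-y_j$, with $y_j\in Q_A$, followed by a factor without zeros, one has $\prod_j\Delta_{y_j}=\gamma_p$.
\item[$(3)$] $Z(p)=\frac12\deg\gamma_p\le m$. Equality holds if and only if $p=p_0\cdot a$, with $p_0$ monic and tame and $a\in A$.
\item[$(4)$] If $p$ is tame, $\gamma_p$ is a constant multiple of $N(p)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $y\in Q_A$. For real $\alpha\ne y$, the element $(\alpha-y)/\sqrt{\Delta_y(\alpha)}$ is unitary. By the invariance of the forms $b$, it follows that
\begin{equation}\label{eq:gamma}
\gamma_{(x-y)\cdot q}=\Delta_y\,\gamma_q
\end{equation}
for every nonzero polynomial $q$. By Lemma~\ref{lem:division}, every zero $y$ of $p$ therefore satisfies $\Delta_y\mid\gamma_p$.

Conversely, let $\gamma_p(\zeta)=0$ and $w:=P(\zeta)$. Then $b(w,w)=0$ for every $b\in\B$. If $\zeta$ is real, a positive definite $b$ shows that $p(\zeta)=0$. Assume that $\zeta\notin\R$. Let $\lambda_1,\ldots,\lambda_d$ be a basis of the dual space of $A$. Using the scalar product of Lemma~\ref{lem:product}, define linear maps $\phi_j:A\to E^+$ by
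\[
\langle\phi_j(a),e\rangle=\lambda_j(e^ca)\qquad\text{for all }e\in E^+.
\]
Taking $e=1$, we see that their kernels have zero intersection. For $v\in E^+$, associativity and \eqref{eq:adjoint} give
\[
\langle\phi_j(va),e\rangle=\lambda_j((v^ce)^ca)=\langle\phi_j(a),v^ce\rangle=\langle v\phi_j(a),e\rangle .
\]
So $\phi_j(va)=v\phi_j(a)$. Since $U_A\subseteq E^+$, the forms $(a,a')\mapsto\lambda_r(\phi_j(a)^c\phi_l(a'))$ belong to $\B$ for all $r,j,l$.

Extend the maps $\phi_j$ complex--linearly, and set $w_j:=\phi_j(w)\in E^+_\C$. Then $w_j^cw_l=0$ for all $j,l$. Lemma~\ref{lem:support} gives $T\in K_A\cap E^+$ such that $\phi_j(Tw+iw)=Tw_j+iw_j=0$ for every $j$. Hence $Tw=-iw$, and $p$ has a zero on the sphere of $\zeta$ by Theorem~\ref{thm:linear}. This proves (1). In particular, $V(p)=\emptyset$ if and only if $\gamma_p=1$.

The form of $\gamma_p$ and statement (2) now follow by induction on $m$, from (1), Lemma~\ref{lem:division} and \eqref{eq:gamma}. They imply $Z(p)=k=m-\deg q$. If $k=m$, then $q$ is a constant, and the product of the linear factors is monic and tame. Conversely, let $p=p_0\cdot a$ with $p_0$ monic and tame. Then $p_0$ splits by Theorem~\ref{thm:tame}, so $k=m$ by (2). This proves (3). Statement (4) follows from \eqref{eq:split} and (2).
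\end{proof}

Thus, for monic polynomials over these algebras, the reality of $N(p)$ is necessary as well as sufficient for the full number of zeros. In positive algebras, $\gamma_p$ has a simpler description, and the zeros on each sphere can be given explicitly.

\begin{corollary}\label{cor:positive}
Let $A$ be associative and positive, for example $A=\R_n$ with $n\ge1$.
\begin{itemize}
\item[$(1)$] For every nonzero polynomial $p$, $\gamma_p$ is the monic real polynomial of greatest degree that divides $N(p^c)=p^c\cdot p$. In particular, $p$ has a zero in $Q_A$ if and only if $N(p^c)$ has a non--constant real divisor.
\item[$(2)$] Let $f=\I(F)$ be a slice function, $z=\alpha+i\beta\in D\setminus\R$, $x\in\alpha+\beta\,\is_A$ and $w=F(z)$. Then $\is_x\cap V(f)\ne\emptyset$ if and only if $w^cw=0$, that is, $\is_x\subseteq V(N(f^c))$. In this case, there is $T\in K_A$ such that $\sigma:=1+T^2$ is idempotent and
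\[
\is_x\cap V(f)=\{\alpha+\beta(T+T')\ |\ T'\in K_A\cap\sigma A\sigma,\ T'^2=-\sigma\}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
We first show that $E^+=A$. A skew $X$ is the derivative at $0$ of the curve $\exp(sX)$ in $U_A$. If $h=h^c$, then $L_h$ is self--adjoint, so $h$ is a real linear combination of idempotents $\pi=\pi^c$. For each of them, $1-2\pi\in U_A$. Hence $E^+=A$.

Every $b\in\B$ satisfies $b(a,a')=b(1,a^ca')$ for $a\in U_A$, and therefore for all $a\in A$. So $\B$ consists of the forms $\lambda(a^ca')$, with $\lambda$ a real linear form on $A$. This proves (1).

The condition $w^cw=0$ is necessary, as in the proof of Corollary~\ref{cor:semisimple}. If it holds, take $\rho$ and $T$ from Lemma~\ref{lem:support}, applied to the single element $w$. Theorem~\ref{thm:linear} gives a zero on $\is_x$. Since $\rho\in w\Ac$, we have $\overline\rho\rho=0$ and, by conjugation, $\rho\overline\rho=0$. Hence $\sigma=1-\rho-\overline\rho$ is idempotent, $\sigma T=T\sigma=0$ and $\sigma w=0$. It follows that every $J=T+T'$ as in the statement belongs to $\is_A$ and satisfies $Jw=-iw$.

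Conversely, let $J\in\is_A$ satisfy $Jw=-iw$. Then $J\rho=-i\rho$ and $J\overline\rho=i\overline\rho$, so $J(1-\sigma)=T$. Applying the antiinvolution, we get $(1-\sigma)J=T$. Therefore $T':=J-T=J\sigma=\sigma J$ is a skew element of $\sigma A\sigma$ with square $-\sigma$.
\end{proof}

For an admissible function, a sphere that meets the zero set either contains a single zero or consists of zeros \cite[Theorem 17]{GP}. These are the cases $\sigma=0$ and $\sigma=1$ of the corollary. In general, the zeros on a sphere form a copy of $\is_{\sigma A\sigma}$.

\begin{examples}
$(1)$ The polynomial $p(x)=x^2e_{123}+x(e_1+e_{23})+1$ over $\R_3$ is given in \cite[\S7.3]{GP} as an example of a non--admissible polynomial with real normal function, namely $N(p)=(x^2+1)^2$. Theorem~\ref{thm:tame} applies to it, and indeed
\[
p=(x-e_1)\cdot(x-e_{23})\cdot e_{123}.
\]
Let $\omega_\pm=\frac12(1\pm e_{123})$. For $J\in\is_A$ we have $p(J)=2(1+Je_1)\omega_-$, which vanishes if and only if $J\omega_-=e_1\omega_-$. Here $\sigma=\omega_+$, and $V(p)$ is a two--dimensional sphere inside the four--dimensional set $\is_{\R_3}$.

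$(2)$ In Corollary~\ref{cor:positive}, $N(p^c)$ cannot be replaced by $N(p)$. In $\R_4$, let $\omega=\frac12(1+e_{1234})$ and $p(x)=x\omega-e_1\omega$. Then
\[
N(p^c)=(x^2+1)\,\omega,\qquad N(p)=\tfrac12(x^2+1)+x\,e_{1234}e_1+\tfrac12(x^2-1)\,e_{1234}.
\]
Hence $\gamma_p=x^2+1$ and $\gamma_{p^c}=1$. The polynomial $p$ has the zero $e_1$, of multiplicity one, while $p^c$ has no zeros in the quadratic cone.

$(3)$ Associativity cannot be dropped from Corollary~\ref{cor:positive}. Let $A=\Oc\otimes_\R\C$ be the positive algebra of Examples~\ref{ex:types}, and let $\iota$ be its central imaginary unit. Choose $I,J,\ell\in\is_\Oc$ with nonzero associator $(I,J,\ell)$, and set $u=J+\iota\ell$. The polynomial $p(x)=xu-Iu$ vanishes at $I$. The coefficient of $x$ in $N(p^c)$ is $(u^c,I,u)=2\iota\,(I,J,\ell)\ne0$. Since $N(p^c)$ has degree two, it is not divisible by $x^2+1$.
\end{examples}

\begin{remark}
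Theorems~\ref{thm:tame} and~\ref{thm:all} do not cover algebras that are not of compact type, or non--tame polynomials over non--associative algebras. In these cases, Theorem~\ref{thm:linear} still decides which spheres contain zeros, but we do not give a criterion for a complete factorization.
\end{remark}

\end{document}
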